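\documentclass[aps,twocolumn,eqsecnum,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Sharp Observational Constraints on Multi-field Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study warm inflation with a quadratic potential, any number of fields, and a dissipative coefficient linear in the temperature. Working to first order in slow roll, we express the spectral index through a single quadrature at every dissipative ratio $Q$. The growing mode of warm inflation amplifies only the adiabatic perturbation, and this changes the known constraints. If the ratio $R_{\rm m}$ of the largest to the smallest mass is at most $3$, published growth functions give $n_s>0.995$ for all $Q_*\ge20$, whereas $Q_*$ up to $100$ had been reported to fit the Planck data. In the strong dissipative limit a red spectrum is possible if and only if $R_{\rm m}>\sqrt2+\sqrt3$. Above this threshold we find the optimal lower bound on $n_s$ and the largest possible drop in power. Both are attained by two fields, and the measured tilt is reached for $R_{\rm m}$ between $4$ and $4.5$. We also give the threshold for other powers of the temperature and estimate the leading correction beyond first order.
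\end{abstract}
\maketitle

\section{Introduction}

Inflation \cite{Guth,Linde} accounts for the homogeneity of the Universe and for the origin of its structure. One of its most precise tests is the scalar spectral index. Planck finds $n_s=0.9649\pm0.0042$ \cite{Planck}, and adding ACT, lensing and baryon acoustic oscillation data gives $n_s=0.9743\pm0.0034$ \cite{ACT}. A viable model must therefore produce a slightly red spectrum.

In warm inflation \cite{Berera,Review} the inflaton loses energy to a thermal bath while it rolls, and thermal noise seeds the density perturbations. Particle physics models give dissipative coefficients $\gamma\propto T$ \cite{WLI} and $\gamma\propto T^3$ \cite{MWI}. Graham and Moss \cite{GM} showed that when $\gamma$ increases with the temperature, the coupled inflaton and radiation perturbations have a growing mode. It multiplies the power spectrum by a function $G(Q)$ of the dissipative ratio $Q=\gamma/3H$. For one field this effect has been computed with increasing precision \cite{BR,BPP,WarmSPy,SWIM}. With a quadratic potential and $\gamma\propto T$, it makes the spectrum blue at strong dissipation.

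Additional fields may change this conclusion. Cold inflation with several quadratic fields is well understood analytically \cite{PS,LR,Piao}, but much less is known in the warm case. The $\delta N$ formalism was discussed for warm inflation in Ref.~\cite{Matsuda}, and two-field perturbation equations were derived in Ref.~\cite{WZZ18}. The recent analysis of Ref.~\cite{LMS} treats a model in which only one field dissipates, and it neglects the perturbation of the second field. The work closest to ours is that of Wang, Zhang and Zhu \cite{WZZ}, who scanned the double quadratic model with $\gamma=C_TT$ numerically for mass ratios $R_{\rm m}=1$, $1.5$, $2$ and $3$. They found that the first three values require weak dissipation, while $R_{\rm m}=3$ agrees with Planck up to $Q_*\approx100$.

In this paper we treat the same model analytically, for any number of fields, masses and initial conditions. The scan of Ref.~\cite{WZZ} applies the factor $G(Q)$ to every direction in field space. We show that it belongs only to the adiabatic direction, and that the reported region with $R_{\rm m}=3$ and $Q_*\ge20$ then disappears. A red spectrum at strong dissipation is still possible, through a different mechanism: $Q$ can decrease for a while as a heavy field relaxes to its minimum. We find exactly which mass ratios allow this, and how red the spectrum can become.

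The paper is arranged as follows. Section II gives the background equations and the power spectrum. Section III describes the main features of the model and works through two examples. Section IV contains the bounds on the spectral index and compares them with the data, and Section V concludes. The longer proofs are in the appendices.

\section{Basics of Multi-field Warm Inflation}

We set $8\pi G_{\rm N}=k_B=\hbar=c=1$ and consider canonical fields $\varphi_I$ with masses $m_I$, the smallest of which is $m>0$. The potential is
\begin{equation}
V=m^2U,\qquad U=\frac12\sum_I\mu_I\varphi_I^2 ,
\end{equation}
where $\mu_I=m_I^2/m^2$ lies between $1$ and $p\equiv R_{\rm m}^2$. We write $M={\rm diag}(\mu_I)$. As in Ref.~\cite{WZZ}, all fields share the dissipative coefficient $\gamma=C_TT$, and the radiation is a perfect fluid with $\rho_r=C_RT^4$, $C_R=\pi^2g_*/30$. The slow-roll equations are
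\begin{gather}
3H(1+Q)\dot\varphi_I=-m_I^2\varphi_I,\nonumber\\
\rho_r=\tfrac34Q\dot\sigma^2,\qquad 3H^2=V, \label{sr}
\end{gather}
with $\dot\sigma^2=\sum_I\dot\varphi_I^2$. All results below hold to first order in slow roll. In Sec.~IV we discuss the size of the next order.

In the time variable $d\tau=m^2dt/[3H(1+Q)]$ the fields evolve as in cold inflation, $\varphi_I\propto e^{-\mu_I\tau}$. We define
\begin{gather}
W=|\nabla U|^2,\qquad \bm e=\nabla U/\sqrt W,\nonumber\\
u=\frac{W}{2U},\qquad v=\bm e\cdot M\bm e .
\end{gather}
In terms of the energy fractions $w_I=\mu_I\varphi_I^2/2U$ we have $u=\sum w_I\mu_I$ and $uv=\sum w_I\mu_I^2$. Hence $1\le u\le v\le p$, and
\begin{equation}
\frac{d\ln U}{d\tau}=-2u,\qquad \frac{d\ln W}{d\tau}=-2v. \label{UW}
\end{equation}

Substituting $T=3HQ/C_T$ into Eq.~\eqref{sr} gives
\begin{equation}
Q^3(1+Q)^2=\kappa\frac{W}{U^3},\qquad \kappa=\frac{C_T^4}{36C_Rm^2}. \label{Qeq}
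\end{equation}
The expansion rate in the new time is $d\ln a/d\tau=f$, with $f=U(1+Q)$, and $\epsilon=-\dot H/H^2=u/f$. It is convenient to introduce
\begin{equation}
b=\frac{Q}{3+5Q}<\frac15,\qquad \lambda=\frac{2(1+Q)}{3+5Q}>\frac25 .
\end{equation}
Differentiating Eq.~\eqref{Qeq}, we obtain
\begin{gather}
\frac{d\ln Q}{d\tau}=\lambda\,(3u-v), \label{dQ}\\
d\ln f=(1-3b)\,d\ln U+b\,d\ln W. \label{df}
\end{gather}

We assume that the isocurvature modes decay before inflation ends, as was found in all the cases of Ref.~\cite{WZZ}. The number of remaining e-foldings is then
\begin{equation}
N(\varphi)=\int_0^\infty f\big(e^{-M\tau}\varphi\big)\,d\tau , \label{N}
\end{equation}
up to a constant of order one that we neglect. Equations~\eqref{UW} and \eqref{df} give $-d\ln f/d\tau\ge2(1-2b)u\ge6/5$. The integral therefore converges, and
\begin{equation}
\frac1f\le\frac{5}{6N}. \label{fN}
\end{equation}

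We now turn to the perturbations, which we split into an adiabatic part $\delta\sigma$ along the trajectory and entropy parts $\delta s_A$ normal to it \cite{Gordon}. For a single field with a $T$-independent $\gamma$, the spectrum at Hubble exit is $\mathcal P_0=(H/2\pi)^2\omega$. We use the same expression as Ref.~\cite{WZZ}, due to Ref.~\cite{RS},
\begin{equation}
\omega=\coth\frac{H}{2T}+\frac TH\,\frac{2\pi Q}{\sqrt{1+4\pi Q/3}} . \label{omega}
\end{equation}
With $\gamma\propto T$ the single-field spectrum becomes $G\mathcal P_0$, and this defines $G$. Since $T/H=3Q/C_T$, both $\omega$ and $G$ depend only on $Q$ in a given model.

A temperature fluctuation exerts the force $-\dot\varphi_I\delta\gamma$, which is parallel to the trajectory. The entropy modes do not feel it, so (see Appendix A)
\begin{equation}
\mathcal P_{\delta\sigma}=G\,\mathcal P_0,\qquad \mathcal P_{\delta s_A}=\mathcal P_0, \label{cov}
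\end{equation}
with no cross-correlation. That $\delta s$ is a free field on a straight trajectory was already noted in Ref.~\cite{WZZ18}.

By Eq.~\eqref{N}, $\nabla U\cdot\nabla N=f$. We can therefore write
\begin{equation}
\nabla N=N_\sigma(\bm e+\bm h),\quad N_\sigma=\frac f{\sqrt W},\quad \bm h\cdot\bm e=0 .
\end{equation}
Here $h=|\bm h|$ is the entropy-to-curvature transfer function. The $\delta N$ formalism \cite{SS} gives
\begin{gather}
\mathcal P_{\mathcal R}=\mathcal P_0N_\sigma^2\,(G+h^2)
=\frac{C_T^4}{432\pi^2C_R}\,\frac{\omega\,(G+h^2)}{Q^3}, \label{PR}\\
r=\frac{16\epsilon}{(1+Q)\,\omega\,(G+h^2)} . \label{r}
\end{gather}
All quantities are evaluated at Hubble exit, and we mark this with a star only where needed. As for one field \cite{WLI}, the adiabatic part of $\mathcal P_{\mathcal R}$ is a function of $Q$ alone.

The constraints of Ref.~\cite{WZZ} were computed from $\mathcal P_{\mathcal R}=\mathcal P_{\delta\sigma}|\nabla N|^2$, which amounts to replacing $G+h^2$ by $G(1+h^2)$. This is harmless at weak dissipation, but at $Q=100$ it overestimates the entropy contribution by about three orders of magnitude.

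To state the spectral index we define
\begin{equation}
\nu_0=\frac{d\ln\omega}{d\ln Q},\quad \nu=\nu_0+\frac{d\ln G}{d\ln Q}-3,\quad \mathcal A=\lambda\nu G .
\end{equation}
Appendix A shows that
\begin{equation}
n_s-1=\frac{S}{f\,(G+h^2)}, \label{ns}
\end{equation}
where
\begin{multline}
S=\mathcal A\,(3u-v)+h^2\big[\lambda\nu_0(3u-v)-2u\big]\\
+2\,\bm h\cdot M\bm h+4(1-b)\,\bm h\cdot M\bm e . \label{S}
\end{multline}
The only quantity that is not local in field space is $\bm h$, and it follows from the single integral \eqref{N}.

\section{Analytic Features and Examples}

According to Eq.~\eqref{dQ}, $Q$ decreases exactly when $v>3u$. This never happens for one field, where $v=u$. It requires a heavy field that dominates the slope of the potential while carrying little of the energy.

The inequality $\sum w_I(p-\mu_I)(\mu_I-1)\ge0$, which underlies the Kantorovich inequality \cite{Kant}, gives
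\begin{equation}
v\le 1+p-\frac pu . \label{vmax}
\end{equation}
Equality holds when only the lightest and the heaviest fields are displaced. It follows that
\begin{equation}
3u-v\ge 2\sqrt3\,R_{\rm m}-1-R_{\rm m}^2 , \label{kant}
\end{equation}
with equality for those two fields at $u=R_{\rm m}/\sqrt3$, a point that exists for $R_{\rm m}\ge\sqrt3$. This proves the first part of the following statement. The second part is proved in Appendix B.

\emph{Result 1. For any number of fields and any strength of dissipation, $Q$ is nondecreasing on every trajectory if and only if}
\begin{equation}
R_{\rm m}\le R_c\equiv\sqrt2+\sqrt3\simeq3.146 .
\end{equation}
\emph{For $R_{\rm m}>R_c$, the largest factor by which $Q^3(1+Q)^2$ can fall along a trajectory is}
\begin{equation}
D=z^{\frac{p-5}{p-1}}\left(\frac{p+1/z}{p+z}\right)^3, \label{D}
\end{equation}
\emph{where $z>1$ solves $2(z+1/z)=p+1/p-6$.}

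The second feature is that entropy perturbations cannot make up for the missing factor $G$, however many fields there are. The proof is in Appendix C.

\emph{Result 2. For any number of fields and any $Q$,}
\begin{equation}
1+h^2\le\tfrac95\,u\le\tfrac95R_{\rm m}^2 . \label{h1}
\end{equation}
\emph{If $Q\ge7$ on the remaining trajectory, then}
\begin{equation}
1+h^2\le\tfrac95\,u^{2/3}. \label{h2}
\end{equation}

As a first example we take cold inflation, with $b=\nu_0=0$, $G=1$ and $\mathcal A=-2$. Here $N=\sum\varphi_I^2/4$ and $\bm e+\bm h=uM^{-1}\bm e$. This gives $\bm h\cdot M\bm e=u-v$, $\bm h\cdot M\bm h=v-u$ and $1+h^2=2uN/f$. Equation~\eqref{ns} then reduces to the known result $n_s-1=-2\epsilon-1/N$ \cite{LR}.

As a second example we take two fields $(\phi,\chi)$ with $\mu=(1,p)$ at strong dissipation. Graham and Moss \cite{GM} showed that $G\propto Q^{3c}$ as $Q\to\infty$ when $\gamma\propto T^c$ with $c>0$. For $c=1$ the strong limit therefore has
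\begin{equation}
G\to\infty,\quad \nu_0\to\tfrac32,\quad \nu\to\tfrac32,\quad f\to\kappa^{\frac15}U^{\frac25}W^{\frac15}. \label{limit}
\end{equation}
Let $w=(p-u)/(p-1)$ be the energy fraction of the light field, and let $y=(1-w)/w$. The ratio $J=N/f$ is
\begin{multline}
J(u)=\frac{w^{3/5}}{2u^{1/5}}\int_0^\infty dx\,e^{-3x/5}\big(1+ye^{-(p-1)x}\big)^{2/5}\\
\times\big(1+pye^{-(p-1)x}\big)^{1/5}. \label{J}
\end{multline}
Using $1\le(1+\alpha)^{2/5}(1+\beta)^{1/5}\le1+(2\alpha+\beta)/5$ for $\alpha,\beta\ge0$, we get
\begin{equation}
1\le\frac{6u^{1/5}}{5w^{3/5}}\,J\le1+\frac{3y(p+2)}{5(5p-2)} . \label{Jb}
\end{equation}

Now choose $R_{\rm m}=3$ and $y=1/3$. Then $u=3$, $v=7$, $\bm e=(1/2,\sqrt3/2)$ and $0.562<J<0.592$. Since $N$ is homogeneous of degree $6/5$ in the fields, its derivatives satisfy
\begin{equation}
\phi N_\phi+\chi N_\chi=\tfrac65N,\qquad \phi N_\phi+9\chi N_\chi=f .
\end{equation}
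These give $h=\sqrt3\,(9J/5-1/2)$, with $\bm h\cdot M\bm h=3h^2$ and $\bm h\cdot M\bm e=-2\sqrt3\,h$. For $N_*=60$, Eq.~\eqref{ns} yields
\begin{equation}
n_s=1+\frac{6J}{5N_*}\simeq1.01 . \label{ex1}
\end{equation}
If instead $G$ multiplies the entropy mode as well, the same calculation gives
\begin{equation}
n_s=1+\frac{J}{N_*}\,\frac{6+18h^2-32\sqrt3\,h}{5(1+h^2)}\simeq0.969 .
\end{equation}
The isotropic covariance thus moves a blue spectrum into the Planck range. This accounts for the appearance of an allowed region at $R_{\rm m}=3$ in Ref.~\cite{WZZ}.

\section{Constraints from Observational Data}

For given mass ratios and energy fractions, the three remaining parameters are $C_T$, $m$ and the overall size of the fields. We trade them for the scalar amplitude, $Q_*$ and $N_*$. At strong dissipation Eq.~\eqref{r} makes $r$ unobservably small, so the constraint comes from $n_s$.

We first consider finite $Q_*$ and the range of mass ratios scanned in Ref.~\cite{WZZ}. The following bound needs only the values and slopes of $\omega$ and $G$ at Hubble exit. It is proved in Appendix C.

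\emph{Result 3. Let $R_{\rm m}\le3$, and suppose that $Q_*\ge7$, $\lambda\nu_0\ge1/2$ and $\mathcal A\ge3$. Then, for any number of fields and any initial condition,}
\begin{equation}
n_s>1-\frac{55}{6N_*G}. \label{R3}
\end{equation}
\emph{If moreover $\mathcal A\ge32$, then $n_s>1$.}

Let us check the hypotheses for $Q_*\ge20$ and $T\ge H$. The first term of Eq.~\eqref{omega} is at most $2.17\,T/H$, and its logarithmic slope is at least $0.85$. The second term is at least $13.6\,T/H$, and its slope is at least $3/2$. Hence $\nu_0>1.41$ and $\lambda\nu_0>1/2$.

For the growth function we take the published fit \cite{WLI,BR}
\begin{equation}
G=1+0.335\,Q^{1.364}+0.0185\,Q^{2.315}. \label{fit}
\end{equation}
Both $G$ and its logarithmic slope increase with $Q$. They exceed $39.9$ and $1.78$ at $Q=20$, which gives $\mathcal A>3$. They exceed $229$ and $2.01$ at $Q=50$, which gives $\mathcal A>38$. For $R_{\rm m}\le3$ and $N_*\ge50$ we conclude that
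\begin{equation}
n_s>0.995\quad(Q_*\ge20),\qquad n_s>1\quad(Q_*\ge50). \label{excl}
\end{equation}
The approximation $G=(1+Q/8.53)^3$ of Ref.~\cite{GM} leads to the same two inequalities. The value $0.995$ lies six standard deviations above the ACT combination and seven above Planck.

Next we allow any mass ratio and take the strong limit \eqref{limit}. By Result 2, the entropy terms in $N_*(n_s-1)$ are $O(R_{\rm m}^4/G)$, uniformly in the number of fields. What remains is
\begin{equation}
n_s-1=\frac35\,\frac{3u-v}{f},\qquad \mathcal P_{\mathcal R}\propto\left(\frac W{U^3}\right)^{3/10}. \label{strong}
\end{equation}
For one field this is $n_s=1+1/N_*$. In Appendix B we minimize it over all models and initial conditions.

\emph{Result 4. In the strong limit, a red spectrum is possible if and only if $R_{\rm m}>R_c$. In that case, for any number of fields,}
\begin{equation}
n_s\ge1-\frac{\Psi}{N_*},\qquad \frac{\mathcal P_{\mathcal R}(k_1)}{\mathcal P_{\mathcal R}(k_2)}\le D^{3/10} \label{R4}
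\end{equation}
\emph{for all $k_1<k_2$, where}
\begin{equation}
\Psi=\frac35\max_{1\le u\le p}\left(1+p-\frac pu-3u\right)J(u). \label{Psi}
\end{equation}
\emph{Each bound is attained by two fields with mass ratio $R_{\rm m}$.}

Adding fields of intermediate mass therefore never helps. The function $\Psi$ is enclosed by elementary expressions,
\begin{equation}
\left(\frac{p-u_0}{p-1}\right)^{3/5}\Psi_+\le\Psi\le\Psi_+ , \label{Psib}
\end{equation}
where
\begin{gather}
\Psi_+=\frac{1+p-p/u_0-3u_0}{2u_0^{1/5}},\nonumber\\
u_0=\frac{\sqrt{(1+p)^2+288p}-1-p}{24}.
\end{gather}

\begin{table}
\caption{The strong limit at first order in slow roll. The entries follow from Eqs.~\eqref{Psib} and \eqref{D}, and $n_s$ is given for $N_*=60$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$R_{\rm m}$ & $\Psi$ & lowest $n_s$ & $D^{3/10}$\\
\hline
$3.5$ & $0.46$--$0.49$ & $0.991$--$0.993$ & $1.04$\\
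$4$ & $1.26$--$1.34$ & $0.977$--$0.979$ & $1.13$\\
$4.25$ & $1.73$--$1.83$ & $0.969$--$0.972$ & $1.18$\\
$4.5$ & $2.24$--$2.36$ & $0.960$--$0.963$ & $1.22$\\
$5$ & $3.40$--$3.55$ & $0.940$--$0.944$ & $1.32$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists some values. The central ACT value of $n_s$ is first reached between $R_{\rm m}=4$ and $4.25$, and the central Planck value between $4.25$ and $4.5$. The second bound in Eq.~\eqref{R4} gives a test that does not involve $N_*$. A tilt $n_s=0.97$ sustained over five e-foldings in $k$ lowers the power by a factor $1.16$, which again requires $R_{\rm m}>4$.

The optimal trajectory has little running. For two fields $N(n_s-1)$ depends on time only through $u$, and it is stationary at the maximum in Eq.~\eqref{Psi}. At that point
\begin{equation}
\frac{dn_s}{d\ln k}=\frac{n_s-1}{N_*},
\end{equation}
which is about $-6\times10^{-4}$ for the Planck tilt. The red tilt is nevertheless a transient, since the spectrum turns blue once the heavy field has relaxed.

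The threshold extends to $\gamma\propto T^c$ with $1\le c<4$. In the strong limit $T^{4+c}\propto W/H$, so $f\propto U^{2/(4+c)}W^{c/(4+c)}$. Then $h$ is finite and independent of the overall strength of dissipation, and $h^2/G\to0$. This leaves $\mathcal P_{\mathcal R}\propto(H/T)^3Q^{3c+3/2}$, and Eq.~\eqref{UW} gives
\begin{equation}
n_s-1=\frac{3\big[(2c^2+4c-3)u-(2c^2+c-2)v\big]}{(4+c)f}.
\end{equation}
For $c=3$ and one field this agrees with Ref.~\cite{MWI}. By Eq.~\eqref{vmax}, the largest value of $v/u$ is $(R_{\rm m}+1/R_{\rm m})^2/4$. A red spectrum is therefore possible if and only if
\begin{equation}
R_{\rm m}>\frac{\sqrt{2c^2+4c-3}+\sqrt{3c-1}}{\sqrt{2c^2+c-2}} . \label{Rcc}
\end{equation}
The right-hand side is $3.146$, $2.065$ and $1.841$ for $c=1$, $2$ and $3$.

Finally we comment on the slow-roll expansion. The growing mode acts for roughly $\Delta=\frac12\ln Q$ e-foldings, during which the background changes. The omitted terms are of relative order $R_{\rm m}^2\Delta/N_*$, and this is not negligible for $N_*=60$. Appendix D estimates them for the example of Eq.~\eqref{ex1} at $Q_*=100$ and finds a shift of about $-0.014$ in $n_s$. Such a shift can change the sign of $n_s-1$ near the threshold, but it leaves this example far from the data. We have not bounded the second-order terms uniformly. They grow with $R_{\rm m}$ and $Q_*$, so the entries of Table~\ref{tab} should be read as leading-order values.

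\section{Conclusions}

We have derived the curvature spectrum and its tilt for quadratic warm inflation with any number of fields. The growth function multiplies only the adiabatic mode, and the transfer function is bounded independently of the number of fields. At strong dissipation the spectrum therefore follows the evolution of $Q$, and a red tilt requires $Q$ to decrease.

For $\gamma\propto T$ this is possible exactly when $R_{\rm m}>\sqrt2+\sqrt3$. All four mass ratios of Ref.~\cite{WZZ} lie below this value, and for them we find $n_s>0.995$ whenever $Q_*\ge20$. The weak dissipative results of that paper are unaffected. Its suggestion that a second field can give a red spectrum at strong dissipation also survives, with a larger mass ratio and a different mechanism. We have found the optimal bounds on the tilt and on the total drop in power, and both point to $R_{\rm m}\gtrsim4$.

Several questions remain. Equation~\eqref{ns} holds for $1\lesssim Q_*<20$, but our bound does not decide that range. A likelihood analysis of the region $R_{\rm m}\gtrsim4$ should use the full perturbation equations, because the red tilt is transient and the second-order terms matter there. It would also be interesting to allow a different dissipative coefficient for each field.

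\appendix

\section{Perturbation Equations and the Spectral Index}

At zeroth order in slow roll the masses, the turning rate and the metric perturbations drop out, and $H$, $\gamma$ and $\dot\varphi_I$ are constant. The perturbation equations \cite{GM,WZZ18} become
\begin{gather}
\delta\ddot\varphi_I+(3H+\gamma)\delta\dot\varphi_I+\frac{k^2}{a^2}\delta\varphi_I+\dot\varphi_I\delta\gamma=\xi_I,\label{A1}\\
\delta\dot\rho_r+4H\delta\rho_r-\frac{k^2}{a^2}\delta q_r=\dot\sigma^2\delta\gamma+2\gamma\sum_I\dot\varphi_I\delta\dot\varphi_I,\label{A2}\\
\delta\dot q_r+3H\delta q_r+\frac13\delta\rho_r=-\gamma\sum_I\dot\varphi_I\delta\varphi_I .\label{A3}
\end{gather}
Here $\delta q_r$ is the momentum perturbation of the radiation, $\delta\gamma=\gamma\,\delta\rho_r/4\rho_r$, and the Gaussian noise obeys $\langle\xi_I\xi_J\rangle\propto\delta_{IJ}$.

Rotate to an orthonormal basis whose first vector is $\dot\varphi_I/\dot\sigma$. The noise components remain independent and identically distributed. The first component of Eq.~\eqref{A1}, together with Eqs.~\eqref{A2} and \eqref{A3}, is exactly the single-field system, and its spectrum is $G\mathcal P_0$ by definition. Each of the other components obeys
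\begin{equation}
\delta\ddot s_A+(3H+\gamma)\delta\dot s_A+\frac{k^2}{a^2}\delta s_A=\xi_A .
\end{equation}
This is the single-field equation with $\delta\gamma=0$, whose spectrum is $\mathcal P_0$. The sectors are decoupled and have independent sources, which proves Eq.~\eqref{cov}. Adding the noise term $-\sum_I\dot\varphi_I\xi_I$ to Eq.~\eqref{A2} would change only $G$. Slow-roll corrections to Eq.~\eqref{cov} enter $n_s$ at second order.

The second form of Eq.~\eqref{PR} follows from $N_\sigma=H/\dot\sigma$ and $H^4/\dot\sigma^2=C_T^4/(108C_RQ^3)$. Equation~\eqref{r} follows from $N_\sigma^2=(1+Q)/2\epsilon$ and the tensor spectrum $8(H/2\pi)^2$.

To obtain the tilt, let $\bm n=\nabla N$. Differentiating $\nabla U\cdot\nabla N=f$ gives
\begin{equation}
\frac{d\bm n}{d\tau}=M\bm n-\nabla f ,
\end{equation}
and Eq.~\eqref{df} gives
\begin{equation}
\nabla f=2N_\sigma\big[(1-3b)u+bM\big]\bm e . \label{gradf}
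\end{equation}
Therefore
\begin{multline}
\frac{d|\bm n|^2}{d\tau}=2N_\sigma^2\big[(1-2b)v-2(1-3b)u\\
+\bm h\cdot M\bm h+2(1-b)\,\bm h\cdot M\bm e\big].
\end{multline}
On the other hand, $N_\sigma^2=f^2/W$ implies
\begin{equation}
\frac{dN_\sigma^2}{d\tau}=2N_\sigma^2\big[(1-2b)v-2(1-3b)u\big]. \label{dNs}
\end{equation}
Subtracting the two equations, we find
\begin{equation}
\frac{d(N_\sigma^2h^2)}{d\tau}=2N_\sigma^2\big[\bm h\cdot M\bm h+2(1-b)\,\bm h\cdot M\bm e\big].
\end{equation}
By Eqs.~\eqref{UW} and \eqref{dQ}, the logarithmic $\tau$ derivative of $G\mathcal P_0N_\sigma^2$ is $\lambda\nu(3u-v)$, and that of $\mathcal P_0$ is $\lambda\nu_0(3u-v)-2u$. Combining these results with $d\ln k=f\,d\tau$ gives Eqs.~\eqref{ns} and \eqref{S}.

\section{Comparison with Two-field Trajectories}

Take any point in field space, with values $U_*$ and $W_*$, and let $p>1$. Since $1\le u\le p$, the two-field model with $\mu=(1,p)$ has a point with the same $U_*$ and $W_*$, and hence the same $Q$ and $f$. We label quantities on its trajectory by a subscript $2$, and use $U$ as the time variable on both trajectories.

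The quantity $Y=W-2U=\sum\mu_I(\mu_I-1)\varphi_I^2$ is nonnegative and satisfies $dY/d\tau\ge-2pY$. Since $dU/d\tau=-W$,
\begin{equation}
-\frac{dY}{dU}\ge-\frac{2pY}{2U+Y},
\end{equation}
with equality on the two-field trajectory. The right-hand side is smooth for $U>0$ and $Y\ge0$. The comparison theorem for ordinary differential equations then gives
\begin{equation}
W(U)\ge W_2(U),\qquad 0<U\le U_* . \label{comp}
\end{equation}

\emph{Proof of Eq.~\eqref{D}.} By Eqs.~\eqref{comp} and \eqref{Qeq}, $Q$ can never fall further than it does on the two-field trajectory through the same starting point. On that trajectory $y\propto e^{-2(p-1)\tau}$, and the energy of the light field is proportional to $y^{1/(p-1)}$. Thus
\begin{equation}
\frac{W}{U^3}\propto y^{-\frac{2}{p-1}}\,\frac{1+py}{(1+y)^3}.
\end{equation}
It decreases with time when $v>3u$, that is, when
\begin{equation}
(1+p^2y)(1+y)>3(1+py)^2 .
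\end{equation}
This is the single interval $1/z<py<z$. The ratio of the values of $W/U^3$ at its endpoints is $D$. The cases $w=0$ and $w=1$ are single-field trajectories, on which $Q$ increases. This completes the proof of Result 1.

\emph{Proof of Result 4.} By Result 1, $Q\to\infty$ uniformly on the remaining trajectory as $Q_*\to\infty$. The limit \eqref{limit} may therefore be taken inside Eq.~\eqref{N}. The threshold follows from Eqs.~\eqref{strong} and \eqref{kant}, and the bound on the drop in power follows from Eqs.~\eqref{strong} and \eqref{D}.

For the bound on $n_s$ we write
\begin{equation}
N=\int_0^{U_*}\frac fW\,dU . \label{NU}
\end{equation}
At fixed $U$ the integrand decreases with $W$, because $b<1$. Equation~\eqref{comp} therefore gives $N\le N_2$. Also $v\le v_2=1+p-p/u$ by Eq.~\eqref{vmax}. Whenever $n_s<1$ we thus have
\begin{equation}
N(1-n_s)=\frac35(v-3u)\frac Nf\le\frac35(v_2-3u)J(u)\le\Psi .
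\end{equation}
Equality holds for two fields at the maximizing value of $u$.

Inserting $W\ge2U$ into Eq.~\eqref{NU} gives $J\le\frac56u^{-1/5}$. The function $\frac12(1+p-p/u-3u)u^{-1/5}$ has its maximum at the positive root $u_0$ of $12u^2+(1+p)u=6p$, so $\Psi\le\Psi_+$. Evaluating Eq.~\eqref{Psi} at $u_0$ with the lower bound in Eq.~\eqref{Jb} gives the other half of Eq.~\eqref{Psib}.

\section{Bounds at Finite Dissipation}

\emph{Proof of Result 2.} Let $Z=N_\sigma^2u^\beta$ with $\beta>0$. Since $d\ln u/d\tau=-2(v-u)$, Eq.~\eqref{dNs} gives
\begin{equation}
-\frac{d\ln Z}{d\tau}=2(1-4b)u+2(\beta-1+2b)(v-u). \label{dZ}
\end{equation}
For $\beta=1$ this is positive. Hence $N_\sigma$ and $\nabla f$ are bounded along every trajectory, and we may differentiate Eq.~\eqref{N} under the integral,
\begin{equation}
n_I=\int_0^\infty e^{-\mu_I\tau}\,\partial_If\,d\tau .
\end{equation}
The Cauchy--Schwarz inequality gives
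\begin{equation}
n_I^2\le\frac1{2\mu_I}\int_0^\infty(\partial_If)^2d\tau .
\end{equation}
We sum over $I$, using Eq.~\eqref{gradf} and $\bm e\cdot M^{-1}\bm e=1/u$, and obtain
\begin{equation}
|\bm n|^2\le\int_0^\infty2N_\sigma^2\big[(1-2b)^2u+b^2(v-u)\big]d\tau . \label{nb}
\end{equation}

Now compare the integrand with Eq.~\eqref{dZ}. For $0\le b\le1/5$ we have $(1-2b)^2\le\frac95(1-4b)$, which is equivalent to $(5b-1)(b+1)\le0$. We also have
\begin{equation}
b^2\le\tfrac95(\beta-1+2b)
\end{equation}
in two cases. The first is $\beta=1$ with any $Q$. The second is $\beta=2/3$ with $Q\ge7$, where $b\ge7/38$ and the right-hand side exceeds $0.06$. In both cases, since $N_\sigma^2\le Z$, the integrand of Eq.~\eqref{nb} is at most $-\frac95\,dZ/d\tau$. Thus $|\bm n|^2\le\frac95N_\sigma^2u^\beta$ at the initial point, which gives Eqs.~\eqref{h1} and \eqref{h2}.

\emph{Proof of Result 3.} All $\mu_I$ lie in $[1,9]$, so Eq.~\eqref{vmax} holds with $p=9$ and
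\begin{equation}
v\le10-\frac9u,\qquad 3u-v\ge6\sqrt3-10>0.39 . \label{gap}
\end{equation}
By Result 1, $Q\ge7$ at all later times. Hence Eq.~\eqref{h2} applies, and $(1-b)^2\le2/3$.

The matrix $M-1$ is positive semidefinite. Evaluating it on the vector $\bm h+(1-b)\bm e$ gives
\begin{equation}
2\,\bm h\cdot M\bm h+4(1-b)\,\bm h\cdot M\bm e\ge2h^2-\tfrac43(v-1).
\end{equation}
Together with $\lambda\nu_0\ge1/2$, this turns Eq.~\eqref{S} into
\begin{equation}
S\ge(\mathcal A-3)(3u-v)-E ,
\end{equation}
where
\begin{equation}
E=\tfrac12h^2(u+v-4)+\tfrac43(v-1)-3(3u-v).
\end{equation}

We claim that $E<11$. If $u+v\le4$, then $v\le3$ and $E\le8/3$. Otherwise we bound $u^{2/3}$ in Eq.~\eqref{h2} by its tangent at $u=27/8$, which gives $h^2\le\frac45u+\frac7{20}$. The resulting bound on $E$ increases with $v$, so we may set $v=10-9/u$. Then
\begin{align}
40u\,(E-11)&\le16u^3-257u^2+1138u-1623\nonumber\\
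&=(u-3)^2(16u-161)+28(u-3)-90\nonumber\\
&\le-17(u-3)^2+28(u-3)-90 ,
\end{align}
where the last step uses $u\le9$. The final quadratic has negative discriminant, so it is always negative and the claim follows.

For $\mathcal A\ge3$ we therefore have $S>-11$, and Eqs.~\eqref{ns} and \eqref{fN} give Eq.~\eqref{R3}. For $\mathcal A\ge32$, Eq.~\eqref{gap} gives $S>29\times0.39-11>0$.

\section{Estimate of the Second-order Correction}

This appendix is an estimate, and none of the results above relies on it. We take $Q\gg1$ and keep only the correction that is enhanced by $\Delta=\frac12\ln Q$.

At freeze-out, $k/a\sim\sqrt{\gamma H}$, the adiabatic spectrum is proportional to $\sqrt{\gamma H}\,T$. From then until Hubble exit the radiation is in pressure balance, $\delta\rho_r\simeq3\,\delta V$ \cite{GM}. We insert this into the overdamped field equation, keep the mass term, and use $4H\rho_r(1+d\ln T/d\ln a)=\gamma\dot\sigma^2$. This gives
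\begin{equation}
\frac{d\ln\delta\sigma}{d\ln a}\simeq3\left(1+\frac{d\ln T}{d\ln a}\right)-\frac vf ,
\end{equation}
so that $\delta\sigma\propto(aT)^3\sqrt W$.

For a given mode, $aT\propto Q_F^{1/2}$ at freeze-out and $aT\propto Q_*$ at Hubble exit. Using $W\propto U^3Q^5$ and $f\simeq UQ$, we find
\begin{equation}
\mathcal P_{\mathcal R}\propto\frac{U_*^2\,Q_*^8}{U_F^2\,Q_F^{13/2}} .
\end{equation}
This reduces to $Q_*^{3/2}$ when the two times are identified. To first order in their separation $\Delta$,
\begin{equation}
n_s-1\simeq\frac35\,\frac{3u-v}f+\frac\Delta f\frac{d}{d\tau}\left(\frac{19u-13v}{5f}\right).
\end{equation}
In the example of Sec.~III, $du/d\tau=dv/d\tau=-24$ and $d\ln f/d\tau=-26/5$, so the last term is about $-64\Delta/f^2$. With $1/f\simeq0.58/60$ and $\Delta=2.3$ it equals $-0.014$, which moves $n_s$ from $1.01$ to about $1.00$.

\begin{thebibliography}{99}
\bibitem{Guth} A.~H. Guth, Phys. Rev. D {\bf 23}, 347 (1981).
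\bibitem{Linde} A.~D. Linde, Phys. Lett. B {\bf 108}, 389 (1982).
\bibitem{Planck} Y. Akrami {\it et al.} (Planck Collaboration), Astron. Astrophys. {\bf 641}, A10 (2020).
\bibitem{ACT} T. Louis {\it et al.} (ACT Collaboration), arXiv:2503.14452.
\bibitem{Berera} A. Berera, Phys. Rev. Lett. {\bf 75}, 3218 (1995).
\bibitem{Review} V. Kamali, M. Motaharfar, and R.~O. Ramos, Universe {\bf 9}, 124 (2023).
\bibitem{WLI} M. Bastero-Gil, A. Berera, R.~O. Ramos, and J.~G. Rosa, Phys. Rev. Lett. {\bf 117}, 151301 (2016).
\bibitem{MWI} K.~V. Berghaus, P.~W. Graham, and D.~E. Kaplan, JCAP {\bf 03} (2020) 034, arXiv:1910.07525.
\bibitem{GM} C. Graham and I.~G. Moss, JCAP {\bf 07} (2009) 013, arXiv:0905.3500.
\bibitem{BR} M. Benetti and R.~O. Ramos, Phys. Rev. D {\bf 95}, 023517 (2017), arXiv:1610.08758.
\bibitem{BPP} G. Ballesteros, A. P\'erez Rodr\'iguez, and M. Pierre, JCAP {\bf 03} (2024) 003, arXiv:2304.05978.
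\bibitem{WarmSPy} G. Montefalcone, V. Aragam, L. Visinelli, and K. Freese, arXiv:2306.16190.
\bibitem{SWIM} U. Kumar and S. Das, arXiv:2604.24654.
\bibitem{PS} D. Polarski and A.~A. Starobinsky, Nucl. Phys. B {\bf 385}, 623 (1992).
\bibitem{LR} D.~H. Lyth and A. Riotto, Phys. Rep. {\bf 314}, 1 (1999).
\bibitem{Piao} Y.-S. Piao, arXiv:gr-qc/0606034.
\bibitem{Matsuda} T. Matsuda, arXiv:0905.0308.
\bibitem{WZZ18} Y.-Y. Wang, J.-Y. Zhu, and X.-M. Zhang, ``Two-field Warm Inflation and Its Scalar Perturbations on Large Scales,'' arXiv:1803.10066.
\bibitem{LMS} O. Luongo, T. Mengoni, and P.~M. S\'a, arXiv:2611.07193.
\bibitem{WZZ} Y.-Y. Wang, X.-M. Zhang, and J.-Y. Zhu, ``Observational Constraints on Two-field Warm Inflation,'' arXiv:1905.02414.
\bibitem{Gordon} C. Gordon, D. Wands, B.~A. Bassett, and R. Maartens, Phys. Rev. D {\bf 63}, 023506 (2001).
\bibitem{RS} R.~O. Ramos and L.~A. da Silva, JCAP {\bf 03} (2013) 032, arXiv:1302.3544.
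\bibitem{SS} M. Sasaki and E.~D. Stewart, Prog. Theor. Phys. {\bf 95}, 71 (1996).
\bibitem{Kant} L.~V. Kantorovich, Usp. Mat. Nauk {\bf 3} (6), 89 (1948).
\end{thebibliography}
\end{document}
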